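# Minimal free resolutions of the local fields of the restricted sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki constructed a free resolution of the chiral space of local fields of the sine-Gordon model at generic coupling, over the ring $\mathcal D$ of local integrals of motion. We solve the same problem for the restricted models associated with all unitary minimal series $M(r,r+1)$, and for every entry of the Kac table. We give a monomial basis, the minimal free resolution and all graded Betti numbers. The module is free exactly when both primitive Virasoro singular vectors occur at even levels; otherwise its projective dimension is infinite. Nakayashiki's resolution is the case $r=\infty$ of the first row. We also obtain free resolutions of the spaces containing both chiralities.

## 1. Introduction

### The modules

Let $\mathbf U$ be the divided-power form of $U'_v(\widehat{\mathfrak{sl}}_2)$ at $v=\sqrt{-1}$. Let $V^j$ and $\bar V^j$ be the specializations of $V(\Lambda_j)$ and $V(-\Lambda_j)$, for $j=0,1$. We write $I_n$ for the Drinfeld generators called $b_n$ in [N1, F]. Those of odd index are central, and they are the local integrals of motion. Put
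$$\mathcal D=\mathbb C[I_{-1},I_{-3},\dots],\qquad \bar{\mathcal D}=\mathbb C[I_1,I_3,\dots].$$
For a module $M$, let $M[n]$ be its subspace of $h_1$-weight $n$. Put $f_i^{\ge n}M=\sum_{k\ge n}f_i^{(k)}M$, and similarly for $e_i$. Grade $V^j$ by $\deg f_0=1$ and $\deg f_1=0$, so that $\deg I_{-s}=s$.

For $r\ge3$, $1\le b\le r-1$, $1\le a\le r$ and $j\equiv a-b \pmod 2$, define the graded $\mathcal D$-module
$$A^r_{b,a}=\Big(V^j\big/\big(f_1^{\ge b}V^j+f_0^{\ge r-b}V^j\big)\Big)[a-b].$$
For $r=\infty$, omit the $f_0$ term. The Chevalley involution gives a mirror $\bar{\mathcal D}$-module $\bar A^r_{b,a}$, which is a quotient of $\bar V^j[b-a]$. Up to a power of $q$, the character of $A^r_{b,a}$ is the Virasoro character $\chi^{r,r+1}_{b,a}$ (see §5), where
$$\chi^{k,k'}_{b,a}(q)=\frac1{(q;q)_\infty}\sum_{n\in\mathbb Z}\Big(q^{n(nkk'+k'b-ka)}-q^{(nk+b)(nk'+a)}\Big).$$

### Previous results

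Babelon, Bernard and Smirnov [BBS] began the study of local fields as a $\mathcal D$-module and introduced fermions for this purpose. Nakayashiki's space $A_n$ is $A^\infty_{1,n+1}$. He resolved it for even $n$, proved it free for odd $n$, and computed its de Rham cohomology [N1]. Later work treats the classical KdV analogue [N2] and the fermionic structure at generic coupling [JMS].

For the restricted model, Jimbo, Miwa and Takeyama [JMT] found that the null relations in weight $\ell$ are given by $f_1^{\ge1}$ and $e_0^{\ge r-1-\ell}$. They computed the resulting characters. Towers of deformed cycles are described by $\bar V^j$, or for both chiralities by $V^i\otimes\bar V^j$, up to completion [JMMT, F]. Imposing these null relations on $\bar V^j[\ell]$ gives $\bar A^r_{\ell+1,1}$. The other values of $a$ appear when both chiralities are present (Theorem 2).

To my knowledge, no resolution was known for finite $r$ or for both chiralities. The identification of these quotients with physical fields rests on the assumptions stated in [JMT]. Our theorems concern the quotients themselves and are unconditional.

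### New results

The diagram automorphism identifies $A^r_{b,a}$ with $A^r_{r-b,\,r+1-a}$, up to a degree shift and a graded automorphism of $\mathcal D$ (§3). So we may assume that $a-b=2m$ is even. Put
$$b_1=b,\qquad b_0=r-b,\qquad \beta=2\lceil b/2\rceil,\qquad d_{2j-1}=d_{2j}=2j-1.$$
For $k\ge0$ and a finite set $\sigma$ of positive integers, define
$$X_k=\begin{cases}\{1,\dots,k\}&b_0\text{ odd},\\ \{k+1,k+2,\dots\}&b_0\text{ even},\end{cases}\qquad H_k(\sigma)=\sum_{i\in\sigma\cap X_k}(-1)^{i-1},\qquad \|\sigma\|=\sum_{i\in\sigma}d_i.$$
Call $\sigma$ *admissible* if $\sum_{i\in\sigma}(-1)^{i-1}=m$ and
$$2H_k(\sigma)>-b_1\quad(k\text{ even}),\qquad 2H_k(\sigma)<b_0\quad(k\text{ odd}).\tag{1}$$
For such $\sigma$, put
$$J(\sigma)=\{j\ge1:\ 2j-1,\,2j\notin\sigma,\ \ 2H_{2j}(\sigma)=1-b_1\}.$$
Finally, define
$$P(z)=\prod_{i\ge1}\big(1+z^{(-1)^{i-1}}q^{d_i}\big)=\frac{\sum_{n\in\mathbb Z}z^nq^{n^2}}{(q^2;q^2)_\infty},$$
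$$\Theta_u(z)=\sum_{n\in\mathbb Z}z^{n(b_0+\beta)}q^{b_0n^2+\beta n(n+1)}\big(1-(zq^{2n+1})^{b_0}\big)\prod_{k=1}^n\frac{1-uq^{-2k}z^{-1}}{1-uq^{2k}z}.$$
The fractions are expanded in powers of $u$. For $n<0$, the product $\prod_{k=1}^n$ means the inverse of $\prod_{k=n+1}^0$.

**Theorem 1.** Let $A=A^r_{b,a}$, with $r$ finite and $a-b=2m$. There are polynomial generators $t_j$ of $\mathcal D$ of degree $2j-1$, and an identification $V^0=\mathcal D\otimes\bigwedge(\theta_1,\theta_2,\dots)$ with $\deg\theta_i=d_i$, for which the following hold.

**(a) Basis.** Write $\theta_\sigma=\prod_{i\in\sigma}\theta_i$. As a vector space,
$$A=\bigoplus_{\sigma\text{ admissible}}\mathbb C[t_j:j\notin J(\sigma)]\,\theta_\sigma .$$

**(b) Resolution.** The polynomial degree in the $t_j$ gives a second grading $A=\bigoplus_s A^{(s)}$. Let $T=\bigoplus_j\mathbb Ct_j$, let $\iota_j$ be the contractions on $\bigwedge T$, and put
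$$W_p=\ker\Big(\sum_jt_j\otimes\iota_j:\ A^{(0)}\otimes\textstyle\bigwedge^pT\to A^{(1)}\otimes\bigwedge^{p-1}T\Big).$$
With differential $\sum_j t_j\otimes\iota_j$, the complex
$$\cdots\to\mathcal D\otimes W_2\to\mathcal D\otimes W_1\to\mathcal D\otimes W_0\to A\to0$$
is the minimal free resolution of $A$. The de Rham cohomology $H^{\frac\infty2-p}$ of $A$, in the sense of [N1], is $W_p$.

**(c) Betti numbers.** We have
$$\sum_pu^p\operatorname{ch}W_p=Z(u):=\sum_{\sigma\text{ admissible}}q^{\|\sigma\|}\prod_{j\in J(\sigma)}(1+uq^{2j-1}).$$
This equals $[z^m]\,\Theta_uP$ if $b$ is odd, and $[z^m]\,\Theta_0P$ if $b$ is even.

**(d) Freeness.** $A$ is free if and only if $ab$ and $(r-b)(r+1-a)$ are both even. Otherwise $W_p\ne0$ for every $p$.

**(e) Fields modulo integrals of motion.** Put $r'=b_0+\beta$ and $a'=\beta+2m$. Then
$$\operatorname{ch}W_0=q^{m^2}\cdot\begin{cases}\chi^{r'/2,\;r'+1}_{\beta/2,\;a'}(q^2)&r'\text{ even},\\[3pt] \chi^{r',\;(r'+1)/2}_{\beta,\;a'/2}(q^2)&r'\text{ odd}.\end{cases}$$

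For example, the Ising spin module $A^3_{2,2}$ is free of rank one. The tricritical Ising module $A^4_{2,2}$ is free on generators counted by the Rogers–Ramanujan series $\sum_nq^{2n^2}/(q^2;q^2)_n$. The same series counts the generators of the Ising vacuum module $A^3_{1,1}$, which has infinite projective dimension. The case $r=\infty$ follows by taking a limit (§6).

For both chiralities, let $3\le r\le\infty$, $0\le\ell\le r-2$ and $\ell\equiv i+j\pmod2$. Put
$$M=V^i\otimes\bar V^j,\qquad \mathcal A=\Big(M\big/\big(f_1^{\ge1}M+e_0^{\ge r-1-\ell}M\big)\Big)[\ell].$$

**Theorem 2.** Filter $\mathcal D\otimes\bar{\mathcal D}$ by giving $I_{-s}$ degree $2s$ and $I_s$ degree $0$, for $s>0$. Then $\mathcal A$ has a compatible exhaustive increasing filtration, indexed by $\mathbb Z_{\ge0}$, with
$$\operatorname{gr}\mathcal A\cong\bigoplus_{1\le a\le r,\ \ a\equiv i+1\ (2)}A^r_{1,a}\otimes\bar A^r_{\ell+1,a}.$$
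Consequently $\mathcal A$ has a free resolution with $n$-th term
$$\mathcal D\otimes\bar{\mathcal D}\otimes\bigoplus_a\ \bigoplus_{p+p'=n}W_p(A^r_{1,a})\otimes W_{p'}(A^r_{\ell+1,a}).$$
In particular, $\mathcal A$ is free if $r$ is odd and $i=1$.

This is a module version of the two-chirality character formula of [JMT]. We do not claim that this second resolution is minimal.

The change of fermions in [BBS, N1] simplifies $f_1$ and $f_1^{(2)}$. Our first step is to put all four operators $f_i$, $f_i^{(2)}$ into normal form simultaneously. We then find leading monomials of the relations and count the remaining monomials by the reflection principle. Condition (1) is modelled on Kashiwara's signature rule. Lattice paths were used in a related way for exterior algebras in [CLN].

## 2. Facts used

We use the conventions of [F], writing $K$ for the Cartan generator $t_1$ of that paper. Then $f_1=Kx_0^-$ and $f_0=Cx^+_{-1}$, with $C=v$ at level one. The Drinfeld relations include
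$$Kx_k^\pm K^{-1}=v^{\pm2}x_k^\pm,\qquad [I_n,x_k^\pm]=\pm(v^n+v^{-n})C^{(n\mp|n|)/2}x^\pm_{k+n},\tag{2}$$
$$x^\pm_{k+1}x^\pm_l-v^{\pm2}x^\pm_lx^\pm_{k+1}=v^{\pm2}x^\pm_kx^\pm_{l+1}-x^\pm_{l+1}x^\pm_k,\tag{3}$$
$$[x_k^+,x_l^-]=\frac{C^{-l}\psi^+_{k+l}-C^{-k}\psi^-_{k+l}}{v-v^{-1}},\tag{4}$$
where
$$\sum_{k\ge0}\psi^\pm_{\pm k}w^k=K^{\pm1}\exp\Big(\pm\sum_{n>0}\frac{v^n-v^{-n}}nI_{\pm n}w^n\Big).$$
Put $F_i=f_i^{(2)}$. At $v=\sqrt{-1}$, the element $f_i^{(2k+\delta)}$ is a nonzero multiple of $f_i^\delta F_i^k$, for $\delta=0,1$.

**(F1) Level one modules** ([CJ], [F, §2], [N1, §2]). The module $V^j$ is generated from its highest weight vector by the $f_i$ and $F_i$. It has the realization $\bigoplus_n\mathbb C[I_{-1},I_{-2},\dots]e^{\Lambda_j+n\alpha_1}$. In particular $\mathcal D$ acts faithfully, and $I_s$ acts by zero for odd $s>0$. The mirror statements hold for $\bar V^j$. With $z^n$ marking $h_1$-weight $2n$,
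$$\operatorname{ch}V^0=P(z)/(q;q^2)_\infty.$$

**(F2) Global bases** ([K1], [K2, §2.4], [L, Theorem 24.3.3]). The modules $V^j$, $\bar V^j$ and $V^i\otimes\bar V^j$ have global bases $G(\pi)$ indexed by their crystals. In each of them, the image of $f_k^{\ge n}$ is spanned by the $G(\pi)$ with $\varepsilon_k(\pi)\ge n$. The image of $e_k^{\ge n}$ is spanned by those with $\varphi_k(\pi)\ge n$. These statements hold over $\mathbb Q[v^{\pm1}]$, so they survive specialization. Moreover,
$$\varphi_k-\varepsilon_k=\langle h_k,\mathrm{wt}\rangle,\qquad \varepsilon_k(\pi\otimes\pi')=\max\big(\varepsilon_k(\pi),\ \varepsilon_k(\pi')-\langle h_k,\mathrm{wt}\,\pi\rangle\big).\tag{5}$$
Finally, $G(\pi\otimes\pi')-G(\pi)\otimes G(\pi')$ is a sum of tensors whose first factors have weight strictly higher than $\mathrm{wt}\,\pi$.

## 3. A simultaneous normal form

Write $V=V^0$, and let $\{\,,\}$ denote the anticommutator.

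**Proposition 3.** There are generators $t_j$ of $\mathcal D$ and a $\mathcal D$-linear isomorphism $V\cong\mathbb C[t_1,t_2,\dots]\otimes\bigwedge(\theta_1,\theta_2,\dots)$ under which
$$f_0=\theta_1,\qquad f_1=\sum_jt_j\frac{\partial}{\partial\theta_{2j-1}},\qquad F_1=\sum_j\theta_{2j}\frac{\partial}{\partial\theta_{2j-1}},\qquad F_0=\sum_j\theta_{2j+1}\frac{\partial}{\partial\theta_{2j}}.\tag{6}$$
Here $t_j$ has degree $2j-1$, and $\theta_i$ has degree $d_i$ and $h_1$-weight $2(-1)^{i-1}$.

*Proof.* In $\operatorname{End}V$, let $\mathcal L_0=\sum_k\mathcal Dx_k^+$ and $\mathcal L_1=\sum_k\mathcal DKx_k^-$. Then $f_i\in\mathcal L_i$. On $V$ we have $K^2=1$, and $K$ anticommutes with the $x_k^\pm$ and commutes with the $F_i$. The operators $F_0$ and $F_1$ are scalar multiples of $(x_{-1}^+)^{(2)}$ and $(x_0^-)^{(2)}$. We first prove
$$\{\mathcal L_i,\mathcal L_i\}=0,\qquad [F_i,\mathcal L_i]=0,\qquad \{\mathcal L_0,\mathcal L_1\}\subset\mathcal D,\qquad [F_i,\mathcal L_{1-i}]\subset\mathcal L_i.\tag{7}$$
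Computations before specialization take place over the local ring $\mathcal O$ of $\mathbb C[v]$ at $\sqrt{-1}$. Its maximal ideal is generated by $[2]=v+v^{-1}$.

*Equal signs.* Fix a sign and write $x_k=x_k^\pm$. Relation (3) says
$$\{x_{k+1},x_l\}+\{x_k,x_{l+1}\}=(1+v^{\pm2})(x_lx_{k+1}+x_kx_{l+1}).$$
Put $Y_{kl}=\{x_k,x_l\}/[2]$. Then $Y_{kk}=2x_k^{(2)}$ and $Y_{k+1,k}=v^{\pm1}x_kx_{k+1}$. By induction on $|k-l|$, each $Y_{kl}$ is an $\mathcal O$-combination of products $x_nx_{n'}$ and, if $k+l$ is even, of $x^{(2)}_{(k+l)/2}$.

After specialization the $x_k$ therefore anticommute, and so they commute with all products $x_nx_{n'}$. Hence $[x_k^{(2)},x_l]=[x_k,Y_{kl}]$ vanishes if $k+l$ is odd. If $k+l$ is even, it is a multiple of $[x_k,x^{(2)}_{(k+l)/2}]$. It vanishes for $k=l$, so it always vanishes, by induction on $|k-l|$. This proves the first two claims of (7).

*Opposite signs.* At $v=\sqrt{-1}$, only the odd $I_n$ occur in $\psi^\pm$. Thus every $\psi_n^\pm$ acts as an element of $K\mathcal D$. By (4),
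$$\{x_k^+,Kx_l^-\}=-K[x_k^+,x_l^-]\in\mathcal D.$$
By (2), conjugation by either generating series $\psi^\epsilon(w)$ sends $x_l^\pm$ to $v^2x_l^\pm$ or $v^{-2}x_l^\pm$, plus a series in the other $x_n^\pm$ with coefficients divisible by $v^2-v^{-2}$. Therefore
$$\frac{\{\psi_n^\epsilon,x_l^\pm\}}{[2]}\in\sum_s\mathcal O\,x^\pm_{l+s}\psi^\epsilon_{n-s},$$
and the sum is finite. The identity $[x,y^{(2)}]=\{[x,y],y\}/[2]$ and (4) now give
$$[x_k^\mp,(x_l^\pm)^{(2)}]\in\sum_n\mathcal DKx_n^\pm$$
on $V$. This completes the proof of (7).

*The generators.* Define
$$\theta_1=f_0,\qquad\theta_{2j}=[F_1,\theta_{2j-1}],\qquad\theta_{2j+1}=[F_0,\theta_{2j}],\qquad t_j=\{f_1,\theta_{2j-1}\}.$$
By (7), we have $\theta_{2j-1}\in\mathcal L_0$, $\theta_{2j}\in\mathcal L_1$ and $t_j\in\mathcal D$. Also $[F_0+F_1,\theta_k]=\theta_{k+1}$.

The element $c_{kl}=\{\theta_k,\theta_l\}$ lies in $\mathcal D$ and vanishes if $k+l$ is even. It commutes with $F_0+F_1$, so $c_{k+1,l}=-c_{k,l+1}$. If $k+l$ is odd, iterating gives $c_{kl}=-c_{lk}=-c_{kl}$. Thus all the $\theta_k$ anticommute.

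Applying these operators to the highest weight vector defines a map $\mathbb C[t]\otimes\bigwedge(\theta)\to V$. That vector is killed by $f_1$, $F_1$ and $F_0$. So by (7) the map intertwines the operators in (6), and by (F1) it is surjective. Both sides have character $P/(q;q^2)_\infty$, so it is an isomorphism. In particular the $t_j$ are algebraically independent, and comparing Hilbert series gives $\mathbb C[t]=\mathcal D$. ∎

We can now justify the symmetries used in §1. Identify $\bigwedge^n(\theta)$ with the antisymmetric polynomials in $n$ variables. Then $F_0+F_1$ is multiplication by the sum of the variables, so it is injective for $n\ge1$. An endomorphism of $V$ commuting with (6) is determined by the image of $1$. This image is killed by $F_0+F_1$, so it lies in $\mathbb C[t]$. Hence $\mathbb C[t]$ is the full algebra of such endomorphisms.

The modules $V^1$, $\bar V^0$ and $\bar V^1$ are twists of $V$ by the diagram automorphism and the Chevalley involution. By (F1), their algebras of integrals of motion embed in $\mathbb C[t]$. They equal it, by Hilbert series.

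## 4. Leading monomials

Let $R=f_1^{\ge b_1}V+f_0^{\ge b_0}V$. By (6), $R$ is homogeneous for weight, degree and polynomial degree in the $t_j$.

List the variables as
$$\theta_1,\ t_1,\ \theta_2,\ \theta_3,\ t_2,\ \theta_4,\ \dots$$
and order the monomials as follows.

- If $b_0$ is odd, read the list from left to right. At the first difference, the monomial with the smaller exponent is larger.
- If $b_0$ is even, read from right to left. At the first difference, the monomial with the larger exponent is larger.

Both orders are compatible with multiplication by the $t_j$. In both, the variables themselves increase along the list. Call a monomial of $V[2m]$ *standard* if it occurs in Theorem 1(a).

Let $Y$ be a superspace with commuting operators $F$ (even) and $Q$ (odd), where $Q^2=0$. Put
$$R_c(Y)=\sum_{k\ge0,\ \delta\in\{0,1\},\ 2k+\delta\ge c}Q^\delta F^kY.$$
Thus $R_c(Y)=Y$ for $c\le0$. Let $B=\mathbb C[t]\otimes\bigwedge(\alpha,\gamma)$, with $F=\gamma\,\partial_\alpha$ and $Q=t\,\partial_\alpha$. Both operators act on $B\otimes Y$ by the graded Leibniz rule.

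**Lemma 4.** Let $c\ge1$ and $R'=R_c(B\otimes Y)$. Then
$$1\cdot R_c(Y)\subset R',\qquad \alpha R_{c+2}(Y)\subset R',$$
$$\gamma R_{c-2}(Y)\subset R'+\alpha Y+tY,\qquad \alpha\gamma R_c(Y)\subset R'+t\alpha Y.$$
For even $c$, these inclusions hold with $t$ and $Q$ omitted throughout.

*Proof.* Put $k=\lceil c/2\rceil$. For $w\in Y$,
$$F^k(\alpha Fw-k\gamma w)=\alpha F^{k+1}w,$$
$$F^k(\alpha w)=k\gamma F^{k-1}w+\alpha F^kw,\qquad F^k(\alpha\gamma w)=\alpha\gamma F^kw.$$
The first inclusion is clear, and these identities prove the others for even $c$. For $c=2\nu+1$, use in addition
$$QF^\nu(\alpha Fw-\nu\gamma w)-F^{\nu+1}(tw)=-\alpha QF^{\nu+1}w,$$
$$QF^\nu(\alpha w)=-\nu\gamma QF^{\nu-1}w+tF^\nu w-\alpha QF^\nu w\qquad(\nu\ge1),$$
$$QF^\nu(\alpha\gamma w)-\tfrac1{\nu+1}F^{\nu+1}(t\alpha w)=\alpha\gamma QF^\nu w-\tfrac1{\nu+1}t\alpha F^{\nu+1}w.$$
All the left sides lie in $R'$. For $\nu=0$, the identity for $F(\alpha w)$ already covers all of $\gamma Y$. ∎

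**Proposition 5.** Every nonstandard monomial of $V[2m]$ is the leading monomial of a homogeneous element of $R$.

*Proof.* It suffices to treat $\theta_\sigma$ when $\sigma$ violates (1), and $t_j\theta_\sigma$ when $\sigma$ is admissible and $j\in J(\sigma)$. We work with a sufficiently large finite set of variables. At the end we take the homogeneous component containing the leading monomial.

*The relations $f_1^{\ge b_1}$.* Take $Q=f_1$ and $F=F_1$. Divide the variables into blocks $(\alpha,t,\gamma)=(\theta_{2j-1},t_j,\theta_{2j})$, and process the blocks in reading order. Let $B$ be the current block and $Y$ the algebra of the unread blocks.

For $y=1,\alpha,\gamma,\alpha\gamma$, put $\eta(y)=0,1,-1,0$ respectively. We have $\alpha\prec t\prec\gamma$ and $t\alpha\prec\alpha\gamma$. So Lemma 4 gives the following rule for $c\ge1$: if $\mu$ is a leading monomial of $R_{c+2\eta(y)}(Y)$, then $y\mu$ is a leading monomial of $R_c(B\otimes Y)$.

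Start with threshold $c=b_1$. After the indices in $X_k$ have been read, with $k$ even, the threshold is $b_1+2H_k(\sigma)$. If $\sigma$ violates the first inequality in (1), stop at the first nonpositive threshold. There $R_c(Y)=Y$ contains the remaining monomial. Applying the rule backwards shows that $\theta_\sigma$ is a leading monomial of $R$.

If $\sigma$ is admissible and $j\in J(\sigma)$, we reach block $j$ with threshold $1$. Let $\mu$ be the monomial in the subsequent blocks. The element $Q(\alpha\mu)=t\mu-\alpha Q\mu$ lies in $R_1(B\otimes Y)$ and has leading monomial $t\mu$. The rule then gives $t_j\theta_\sigma$.

*The relations $f_0^{\ge b_0}$.* Use the even case of Lemma 4, with $F=F_0$ and blocks $(\alpha,\gamma)=(\theta_{2j},\theta_{2j+1})$.

If $b_0$ is even, start with $c=b_0$ and keep $\theta_1$ in $Y$. The threshold after $X_k$, with $k$ odd, is $b_0-2H_k$.

If $b_0$ is odd, let $s=H_1\in\{0,1\}$. Then $R\supset\theta_1^sF_0^{(b_0+1)/2-s}V$. Remove the factor $\theta_1^s$ and start with $c=b_0+1-2s$. The threshold after $X_k$ is then $b_0+1-2H_k$.

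In both cases the threshold is nonpositive exactly when $2H_k\ge b_0$, and we conclude as before. ∎

Each degree of $V$ is finite-dimensional. So every monomial of $V[2m]$ is congruent modulo $R$ to a combination of standard monomials no larger than itself. In particular, the standard monomials span $A$.

## 5. Counting

**Proposition 6.** The identity $Z(u)=[z^m]\,\Theta_uP$ holds in each of these cases:

- $b_1$ is even and $u=0$;
- $b_1$ is odd and $u$ is an indeterminate;
- $b_1$ is odd and $u=-1$, each fraction in $\Theta_{-1}$ being simplified to the monomial $q^{-2k}z^{-1}$.

*Proof.* Let $\mathcal S$ be the ring of series $\sum c_{n,e}z^nq^e$ such that, for all integers $k,N$, only finitely many nonzero terms have $e+kn\le N$. We work in $\mathcal S$ or $\mathcal S[[u]]$. For each power of $u$, the $n$-th summand of $\Theta_u$ has $z$-exponents $O(|n|)$ and $q$-exponents growing quadratically in $n$. So all the series below lie in these rings.

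*Symmetry.* Define involutions
$$(\rho_0\phi)(z)=(zq)^{b_0}\phi(q^{-2}z^{-1}),\qquad(\rho_1\phi)(z)=z^{-\beta}\frac{1-uz}{1-uz^{-1}}\,\phi(z^{-1}).$$
Their product is
$$(\rho_0\rho_1\phi)(z)=(zq)^{b_0}(zq^2)^\beta\,\frac{1-uq^{-2}z^{-1}}{1-uq^2z}\,\phi(q^2z).$$
Thus $\Theta_u=\sum_n(\rho_0\rho_1)^n(1-\rho_0)1$. It follows that $\rho_0\Theta_u=\rho_1\Theta_u=-\Theta_u$.

*Initial condition.* Put $L=1-\beta/2$ and $U=\lceil b_0/2\rceil-1$. Condition (1) says that $H_k\ge L$ for even $k$, and $H_k\le U$ for odd $k$. For admissible $\sigma$, all heights $H_k$ with $k$ even then lie in the integer interval $\mathcal N=[L,\lfloor b_0/2\rfloor]$. This interval contains $0$. It contains $m$ because $1\le a\le r$.

The summands of $\Theta_u$ with $n\ge1$ have $z$-exponents at least $n(b_0+\beta-1)$. Those with $n\le-1$ have exponents at most $n(b_0+\beta-1)+b_0\le1-\beta$. The summand $n=0$ is $1-(zq)^{b_0}$. Hence
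$$[z^n]\Theta_u=\delta_{n,0}\qquad(n\in\mathcal N).\tag{8}$$

*Boundary conditions.* Let $P_k$ be the product of the factors of $P$ indexed by $X_k$. Write $\phi^k=\Theta_uP_k=\sum_n\phi^k_nz^n$.

For even $k$, the series $P_k$ is invariant under $z\mapsto z^{-1}$, so $\rho_1\phi^k=-\phi^k$. Equivalently, $z^{-L}(z-u)\phi^k$ changes sign under $z\mapsto z^{-1}$. Its constant term therefore vanishes:
$$\phi^k_{L-1}=u\,\phi^k_L\qquad(k\text{ even}).\tag{9}$$
The substitution $z\mapsto q^{-2}z^{-1}$ exchanges the factors $2j$ and $2j+1$ of $P$, and divides the first factor by $zq$. For odd $k$ and either parity of $b_0$, this gives $\phi^k(z)=-(zq)^{2U+2}\phi^k(q^{-2}z^{-1})$. Taking the coefficient of $z^{U+1}$ yields
$$\phi^k_{U+1}=0\qquad(k\text{ odd}).\tag{10}$$

*Transfer matrices.* Put $x=q^{2j-1}$. Let $\phi,\phi',\phi''$ be the series $\phi^k$ before, between and after reading the indices $2j-1$ and $2j$ in reading order. Then
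$$\phi'_n=\phi_n+x\phi_{n\mp1},\qquad\phi''_n=\phi'_n+x\phi'_{n\pm1},$$
with the upper signs for odd $b_0$.

For $n\in\mathcal N$, expand $\phi''_n$ as a sum over the four subsets of $\{2j-1,2j\}$. By (10), the terms with intermediate height $U+1$ sum to zero. The only other term forbidden by (1) starts at height $L-1$. It occurs for $n=L$, and by (9) it equals $x\phi_{L-1}=ux\phi_L$.

So on $\mathcal N$ we have $\phi''=S_j\phi$, where the matrix $S_j$ counts the crossings of block $j$ permitted by (1). Each chosen index has weight $x$, and the empty crossing at height $L$ has weight $1+ux$. These are exactly the weights in $Z(u)$.

For odd $b_0$ we obtain $\phi^{2N}=S_N\cdots S_1\phi^0$, where $\phi^0=\Theta_u$ and $\phi^{2N}\to\Theta_uP$. For even $b_0$ we obtain $\phi^0=S_1\cdots S_N\phi^{2N}$, where $\phi^0=\Theta_uP$ and $\phi^{2N}\to\Theta_u$. The limits are $q$-adic in each coefficient of $u^pz^n$. Letting $N\to\infty$ and using (8) proves the proposition. ∎

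**Proof of Theorem 1(a).** Let $\lambda=(b_0-1)\Lambda_0+(b_1-1)\Lambda_1$. By (F2), $A$ has a basis indexed by the crystal elements of $V[2m]$ with $\varepsilon_i\le\langle h_i,\lambda\rangle$ for $i=0,1$. By (5), these index the irreducible summands of $V(\lambda)\otimes V(\Lambda_0)$, at generic $v$, whose highest weights have $h_1$-value $a-1$.

With $e^{-\alpha_1}=z^{-1}$ and $e^{-\alpha_0}=zq$, the normalized Weyl–Kac numerator of $\lambda$ is
$$\Delta_{r,b}=\sum_nq^{rn^2+bn}\big(z^{nr}-z^{-nr-b}\big).$$
The Weyl–Kac formula therefore gives
$$\operatorname{ch}A=[z^m]\frac{\Delta_{r,b}\,P}{(q;q^2)_\infty}=q^{m^2}\chi^{r,r+1}_{b,a}(q).\tag{11}$$
Now $\Delta_{r,b}=\Theta_{-1}$ for odd $b$. For even $b$ we have $\Delta_{r,b}=\Theta_0$, and $Z$ does not depend on $u$ because every $J(\sigma)$ is empty. In both cases Proposition 6 gives
$$\operatorname{ch}A=Z(-1)/(q;q^2)_\infty.$$
The right side is the generating function of the standard monomials. They span $A$ by §4, so they form a basis. ∎

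## 6. The minimal resolution

**Proof of (b) and (c).** Let $\mathcal K=A\otimes\bigwedge T$ be the Koszul complex, with differential $\partial=\sum_j t_j\otimes\iota_j$. Its homology is $\operatorname{Tor}^{\mathcal D}(A,\mathbb C)$. It splits into finite-dimensional complexes according to the degree and the total $t$-degree, which is $s+p$ on $A^{(s)}\otimes\bigwedge^pT$.

A basis of $\mathcal K$ consists of the elements $\mu\otimes\bigwedge_{j\in E}t_j$, with $\mu$ standard and $E$ finite. Filter $\mathcal K$ by the monomial $\mu\prod_{j\in E}t_j$. By §4 and part (a), $\partial$ respects this filtration, and the associated graded complex is the Koszul complex of
$$\bigoplus_{\sigma\text{ admissible}}\big(\mathcal D/(t_j:j\in J(\sigma))\big)\,\theta_\sigma .$$
The $p$-th homology of the latter has basis
$$\theta_\sigma\otimes\textstyle\bigwedge_{j\in E}t_j,\qquad E\subset J(\sigma),\quad|E|=p.\tag{12}$$
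In total $t$-degree $n$, it is thus concentrated in homological degree $n$. The same is then true for $\mathcal K$, and Euler characteristics show that the dimensions agree.

Hence $H_p(\mathcal K)$ is carried by $A^{(0)}\otimes\bigwedge^pT$. That space contains no nonzero boundaries, so $H_p(\mathcal K)=W_p$. Counting (12) and applying Proposition 6 proves (c).

Next give $\mathcal D\otimes\mathcal K$ the differential $d-\partial$, where $d=\sum_j t_j\otimes1\otimes\iota_j$. This is the Koszul complex of the elements $t_j\otimes1-1\otimes t_j$ on $\mathcal D\otimes A$. The substitution $t_j\otimes1\mapsto t_j\otimes1+1\otimes t_j$ turns it into the Koszul resolution of $\mathbb C$, tensored with $A$. So it is exact in positive degrees, and its zeroth homology is $\mathcal D\otimes_{\mathcal D}A=A$.

Since $\iota_j$ anticommutes with $\partial$, we have $\iota_jW_p\subset W_{p-1}$. Thus $(\mathcal D\otimes W_\bullet,d)$ is a subcomplex. Filter both complexes by polynomial degree in the first factor; this filtration is finite in each degree. On the associated graded complexes, the inclusion is $\mathcal D$ tensored with the quasi-isomorphism $(W_\bullet,0)\to(\mathcal K,-\partial)$. The inclusion is therefore a quasi-isomorphism, and $\mathcal D\otimes W_\bullet$ resolves $A$. The differential is linear in the $t_j$, so the resolution is minimal.

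The de Rham complex of [N1] is the Koszul complex of $A$ for the generators $I_{-1},I_{-3},\dots$. So its cohomology is also $\operatorname{Tor}^{\mathcal D}_p(A,\mathbb C)=W_p$. ∎

**Proof of (d).** Since $a\equiv b\pmod 2$, the product $(r-b)(r+1-a)$ is even, and $ab$ is even exactly when $b$ is. If $b$ is even, every $J(\sigma)$ is empty, so $A$ is free by (a).

Suppose $b$ is odd. Take the first $-L+p+(m-L)$ blocks $\{2j-1,2j\}$ and traverse them in reading order. Choose only the even index in the first $-L$ of them, nothing in the next $p$, and only the odd index in the last $m-L$. The resulting $\sigma$ is admissible, and $|J(\sigma)|\ge p$. Hence $W_p\ne0$ by (c). ∎

**Proof of (e).** We have $\Theta_0=\Delta_{r',\beta}$. By (c) and the computation in (11),
$$\operatorname{ch}W_0=\frac{q^{m^2}}{(q^2;q^2)_\infty}\sum_n\Big(q^{n(nr'(r'+1)+(r'+1)\beta-r'a')}-q^{(nr'+\beta)(n(r'+1)+a')}\Big).$$
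Both $\beta$ and $a'$ are even. Take out a factor $2$ from the pair $(r',\beta)$ if $r'$ is even, and from $(r'+1,a')$ if $r'$ is odd. This gives the stated characters. ∎

**The case $r=\infty$.** For fixed $a$ and $b$, the modules $A^r_{b,a}$ and $A^\infty_{b,a}$ agree in any given degree once $r$ is large. Let $r\to\infty$ so that, after the reduction to even $a-b$, the unbounded one of $b_0,b_1$ stays even. The basis, the resolution and $Z(u)$ then stabilize in each degree, and the corresponding inequality in (1) disappears. In particular, $A^\infty_{b,a}$ is free exactly when $ab$ is even.

For $b=1$ and $a=2m+1$, only the terms $(1-\rho_1)1=(1-z^{-2})/(1-uz^{-1})$ of $\Theta_u$ survive. We obtain
$$\operatorname{ch}W_p=\frac{q^{(m+p)^2}-q^{(m+p+2)^2}}{(q^2;q^2)_\infty},$$
which is Nakayashiki's formula [N1, §5].

## 7. Both chiralities

**Proof of Theorem 2.** The module $M$ is generated by the tensor product of the highest and lowest weight vectors [F, Proposition 2.1]. Let $s>0$ be odd. By the coproduct formulas in [F, §2], the elements $I_{-s}$ and $I_s$ act on this vector as nonzero multiples of $I_{-s}\otimes1$ and $1\otimes I_s$. All four operators commute with $\mathbf U$, so the same equalities hold on all of $M$. We absorb the scalars into the generators.

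Filter $M$ by the height of $\Lambda_i-\mu$, where $\mu$ is the weight of the first tensor factor. This filtration is compatible with the stated one on $\mathcal D\otimes\bar{\mathcal D}$. Give $\mathcal A$ the quotient filtration.

On $M[\ell]$ we have $\varphi_0=\varepsilon_0-\ell$. So by (F2), the relations defining $\mathcal A$ are spanned by global basis vectors, and the surviving vectors are those with
$$\varepsilon_1(\pi\otimes\pi')<1,\qquad\varepsilon_0(\pi\otimes\pi')<r-1.$$
Write the $h_1$-weight of $\pi$ as $a-1$. Then the $(h_1,h_0)$-weights of $\pi$ and $\pi'$ are $(a-1,\,2-a)$ and $(\ell+1-a,\,a-\ell-2)$. By (5), the two conditions are equivalent to
$$\varepsilon_1(\pi)<1,\qquad\varepsilon_0(\pi)<r-1,\qquad\varphi_1(\pi')<\ell+1,\qquad\varphi_0(\pi')<r-1-\ell.$$
The first two force $1\le a\le r$, and they say that $G(\pi)$ survives in $A^r_{1,a}$. The last two say that $G(\pi')$ survives in $\bar A^r_{\ell+1,a}$.

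By the triangularity in (F2), the symbol of $G(\pi\otimes\pi')$ is $G(\pi)\otimes G(\pi')$. The associated graded of the relation space is therefore spanned by the products $G(\pi)\otimes G(\pi')$ in which at least one factor does not survive. This gives the asserted isomorphism of $\mathcal D\otimes\bar{\mathcal D}$-modules.

Tensor products of the resolutions in Theorem 1 resolve $\operatorname{gr}\mathcal A$. Lift the generators of the zeroth term to $\mathcal A$. The filtration is exhaustive and bounded below, so the resulting map from a filtered free module is surjective on every step of the filtration. Hence the associated graded of its kernel is the kernel of the graded map. Repeating this construction lifts the whole resolution.

Finally, let $r$ be odd and $i=1$. Then $a$ and $r+1-a$ are both even, so every factor is free by Theorem 1(d). The resolution has length zero, and $\mathcal A$ is free. ∎
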